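# Power laws, percolation and ethers in cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run the additive cellular automaton *1 Or 3* from a finite seed, and let a fluid spread through the zeros of its space–time configuration. We prove that, for a long random seed, with high probability the front of the fluid trails the edge of the light cone by $t^{\gamma+o(1)}$. The exponent $\gamma\in(0.63,0.77)$ is the same for all such seeds, and is determined by a negative moment of products of two explicit $3\times3$ matrices. It follows that a very simple three-state rule evolves from typical seeds in a way that no finite automaton can describe, and that a disorder-resistant rule does so from exponentially many exceptional seeds. We also answer three further questions of Gravner and Holroyd. The front enters a random half-line at speed $1/4$, the *Piggyback* rule has infinitely many ethers, and the zeros of *Rule 30* do not percolate.

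## 1. Introduction

A cellular automaton (CA) started from a *seed*, that is, a configuration with finitely many nonzero states, may or may not settle into a periodic or nested pattern. Gravner and Holroyd [7] found a class of rules for which percolation governs this question. In these rules the state 1 evolves additively, and information about the other states travels along paths that avoid the 1s. When the relevant paths are subcritical, long random seeds produce nested patterns.

The supercritical case was left open. On the evidence of simulations, it was predicted in [7] that supercritical paths fall behind the light cone of a typical seed by a power of the time. It was also suggested that this effect drives some of the irregular evolutions seen from exceptional seeds. In this article we prove the power law, identify its exponent, and deduce that it does rule out a nested description.

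The *1 Or 3* CA has states 0 and 1, and evolves by
$$\lambda_{t+1}(x)=\lambda_t(x-1)+\lambda_t(x)+\lambda_t(x+1) \bmod 2 .$$
A *path* is a sequence of space–time points in which time increases by 1 and position changes by at most 1 at each step. It is *empty* if all its points have state 0. Bits are *uniformly random* if they are independent and fair. For a seed supported in $[0,L]$, let $r_t$ be the rightmost site that an empty path from $(-1,0)$ can reach at time $t$.

To define the exponent, let
$$N_0=\begin{pmatrix}2&0&0\\0&0&1\\1&1&0\end{pmatrix},\qquad N_1=\begin{pmatrix}0&1&1\\0&1&0\\1&1&0\end{pmatrix}.$$
For a binary word $\sigma=\sigma_1\cdots\sigma_n$ put $N_\sigma=N_{\sigma_1}\cdots N_{\sigma_n}$, and let $\|N_\sigma\|$ be the sum of its entries. Set
$$z_n=\sum_{\sigma\in\{0,1\}^n}\frac1{\|N_\sigma\|},\qquad \Theta=\lim_{n\to\infty}z_n^{1/n},\qquad \gamma=\frac{\log 2}{\log(2\Theta)} .$$
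We will see that the limit exists and that $\sqrt5-1\le\Theta\le3/2$. Thus $0.63<\gamma<0.77$. The first few values of $z_n$ suggest that $\gamma\approx0.73$.

**Theorem 1.1 (Universal power law).** *Consider* 1 Or 3 *started from a seed on $[0,L]$.*

*(i) For every nonzero seed, $t-r_t\ge t^{\gamma-o(1)}$ as $t\to\infty$.*

*(ii) If $L$ is large and the seed is uniformly random, then with probability at least $1-\exp(-L^{1/10})$,*
$$t-r_t=t^{\gamma+o(1)}\qquad\text{as }t\to\infty .$$

Typical seeds are therefore as easy to penetrate as any seed can be. Part (ii) is not claimed for all seeds; an example with a linear lag is reported in [7, Section 6.2].

A *web CA* has states $0,1,2$, and its 1s evolve as in *1 Or 3*. We consider two of the simplest. In *Web-Or*, a point $(x,t+1)$ that is not in state 1 has state 2 exactly when there is a 2 at $x-1$, $x$ or $x+1$ at time $t$. *Diagonal-Or* is the same, except that only $x-1$ and $x+1$ are consulted.

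We use two notions of order. Let $\lambda^\bullet$ be *1 Or 3* started from a single 1 at the origin. An *ether* is a doubly periodic configuration of 0s and 2s, considered up to translation. Following [6, 7], a seed is a *replicator* with ether $\eta$ if the following holds for some $r\ge1$: after removing all points within distance $r$ of the 1s of $\lambda^\bullet$, every remaining bounded component is filled with $\eta$.

For the second notion, choose $C$ so that the seed lies in $(-\infty,C]$. The evolution $\xi$ is *automatic* if, for some base $b\ge2$, a finite automaton can compute $\xi_t(x)$ from the base-$b$ digits of $t$ and $t+C-x$. This is the usual formal meaning of "nested", and it holds for *1 Or 3* from every seed [1].

**Theorem 1.2 (Evolution without a finite description).**

*(i) Start* Web-Or *from a uniformly random binary seed on $[0,L]$ together with a 2 at site $-1$. With probability tending to 1 as $L\to\infty$, the evolution is neither a replicator nor automatic.*

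*(ii) For all large $L$,* Diagonal-Or *has at least $2^L$ seeds on an interval of $2L+4$ sites that are neither replicators nor automatic.*

*Diagonal-Or* is diagonal-compliant in the sense of [7]. By [7, Theorem 1.1], its long random binary seeds are therefore replicators with high probability, even after any finite set of 0s is changed to 2s. So part (ii) gives a disorder-resistant rule with an exponential family of seeds that provably escape every nested description. The comparable result in [7, Corollary 5.2] rests on the premise that *Rule 30* is chaotic.

Our remaining results answer questions from the list at the end of [7]. The first settles Problem (i), which is also Conjecture 6.3 there.

**Theorem 1.3 (Random half-line).** *Let $\lambda_0$ be uniformly random on $[0,\infty)$ and 0 elsewhere, and define $r_t$ as above. Then $r_t/t\to1/4$ almost surely.*

The next settles the first question in Problem (iii). We recall the *Piggyback* web CA in Section 7.

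**Theorem 1.4 (Infinitely many ethers).** *There are infinitely many ethers $\eta$ such that, for* Piggyback *started from a uniformly random binary seed on $[0,L]$,*
$$\liminf_{L\to\infty}\mathbf P(\text{the seed is a replicator with ether }\eta)>0 .$$

The last settles the case singled out in Problem (ii). *Rule 30* is given by $\rho_{t+1}(x)=\rho_t(x-1)+\max\{\rho_t(x),\rho_t(x+1)\}\bmod 2$.

**Theorem 1.5 (Subcriticality for *Rule 30*).** *Start* Rule 30 *from a uniformly random configuration on $\mathbb Z$. For some constants $C,c>0$, the probability of an empty path from $(0,0)$ to time $t$ is at most $Ce^{-ct}$.*

In particular, *Rule 30* has no infinite paths of any of the three types considered in [7], since diagonal and wide paths there are required to be empty.

These results fall short of a proof of chaos. The configurations in Theorem 1.2 are not nested, but they are still locally periodic on most of the light cone. We also leave open the decidability question in Problem (iii) of [7], and Problem (iv).

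We next describe the proof of Theorem 1.1. A seed contains only finitely many random bits, and we use them just once, to show that the front drifts to the right everywhere at one fixed scale. The rest is deterministic. The voids of the additive pattern turn a positive drift into a speed that tends to 1. After that, the front spends so long in each diagonal strip that it averages over the strip's temporal period. The time needed to cross a strip is then inversely proportional to its density of obstacles. Summing these times produces the reciprocals in $z_n$.

The closest earlier result is [7, Proposition 6.5]. It gives the exponent $\log2/\log3$ for a simplified path in the *Xor* rule from one particular seed, where an exact recursion is available. From [7] we take the notion of a $Z$-path, its drift in a uniformly random configuration, and the use of repetition in an additive pattern to make union bounds finite. Matrices that count local patterns in additive CA go back to Willson [11]; random products of such matrices for *1 Or 3* are studied in [5]. Exploring a permutative CA so that each new bit is fresh is an idea found in [4, 7]. Other rigorous obstructions to order from seeds include aperiodicity of columns [8, 10] and the generation of all finite words by multiplication automata [9].

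The article is organized as follows. Section 2 collects preliminary facts, and Section 3 proves Theorem 1.3. Sections 4 and 5 contain the probabilistic and deterministic parts of the proof of Theorem 1.1. Theorems 1.2, 1.4 and 1.5 are proved in Sections 6, 7 and 8.

## 2. Definitions and preliminary results

### 2.1. Additive dynamics

Intervals are intervals of integers. By additivity,
$$\lambda_t(x)=\sum_y\lambda_0(y)\,\lambda^\bullet_t(x-y)\bmod 2 .$$
We use the following standard facts; see [7, Section 3].

- We have $\lambda_t^\bullet(0)=\lambda^\bullet_t(\pm t)=1$.
- *Rescaling:* if $K$ is a power of 2, then $\lambda^\bullet_{aK}$ vanishes off $K\mathbb Z$, and $\lambda^\bullet_{aK}(Kx)=\lambda^\bullet_a(x)$.
- If $\lambda_{t+1}$ vanishes on $[u,v]$, then on $[u-1,v+1]$ the row $\lambda_t$ is either zero or a segment of $(110)^\infty$.
- A *void* is a maximal inverted triangle of 0s. Every void of $\lambda^\bullet$ has width $2^k-1$ for some $k$, and starts at a time divisible by $2^{k-1}$.

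**Lemma 2.1 (Long gaps).** *Let $S$ be a power of 2, and let $[u,v]$ be a maximal interval of 0s of $\lambda^\bullet_t$ with at least $4S$ sites. Then $u-1-t$ and $v+1+t$ are divisible by $S$ whenever they are finite.*

*Proof.* This is clear for the two infinite intervals. A finite interval is a row of a void that starts at a time divisible by $S$. At that time the two 1s flanking the void lie in $S\mathbb Z$, by rescaling. Afterwards they move inward at speed 1. ∎

### 2.2. $Z$-paths

The *$Z$-path* from $(x,t)$ is defined by $r_t=x$ and
$$r_{s+1}=\max\{y\le r_s+1:\lambda_{s+1}(y)=0\}.$$
Suppose that $\lambda_0$ vanishes on $(-\infty,-1]$, and take the $Z$-path from $(-1,0)$. By [7, Lemma 6.1], the sites reached at time $t$ by empty paths from $(-1,0)$ are exactly the zeros in $[-t-1,r_t]$. So the notation agrees with that of the Introduction.

The *lag* of a point $(x,t)$ is $t-x$, and its *index* is $t+x$. The lag never decreases along a $Z$-path.

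**Lemma 2.2 (Drift).** *For each $\varepsilon\in(0,1/4)$ there is $c>0$ with the following property. Suppose that $\lambda_t$ is uniformly random on $[x-2n,x+2n]$. Then the probability that $\lambda_t(x)=0$ and the $Z$-path from $(x,t)$ satisfies $|r_{t+n}-x-n/4|>\varepsilon n$ is at most $e^{-cn}$. This event depends only on the states in that interval.*

*Proof.* For a row that is uniformly random on $\mathbb Z$, the bound is [7, Lemma 6.2]. If $|r_{t+n}-x-n/4|\le\varepsilon n$, then the path stays in $[x-n,x+n]$ for these $n$ steps. Whether this happens is therefore decided by $\lambda_t$ on $[x-2n,x+2n]$. ∎

The next lemma is a deterministic consequence of the exploration used in [7].

**Lemma 2.3 (Refresh points).** *Let $(x,t)$ have index $i$, and suppose that the run of 1s ending at $(x+1,t+1)$ has length $G-1\ge0$. After $\lceil G/2\rceil$ steps, the $Z$-path from $(x,t)$ has index $i+1$ or $i+2$. Until then its index is at least $i-G$.*

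*Proof.* The first step goes to site $x+2-G$, which has index $i+3-G$ and is the left end of a word $01^{G-1}$. If $G\ge3$, the next row contains $01^{G-3}$, starting one site further right. Iterating, the path makes $\lceil G/2\rceil-1$ steps to the right. Its index is then $i+1+2\lceil G/2\rceil-G$. ∎

We call the endpoint in Lemma 2.3 a *refresh point*, and apply the lemma again from there. If all runs of 1s are shorter than $R$, we obtain two facts.

- **(R1)** The index never falls more than $R$ below an earlier value.
- **(R2)** All visits of the index to a given interval of length $\ell$ occur within $(\ell+R+1)R$ steps of the first visit.

For (R2), note that successive refresh points are at most $R$ steps apart. After $\ell+R+1$ of them, (R1) prevents a return to the interval.

## 3. Random half-lines

*Proof of Theorem 1.3.* Translate so that $\lambda_0$ is random on $[1,\infty)$ and the path starts at $(0,0)$. All 1s have positive index, so $|r_t|\le t$.

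The state $\lambda_t(y)$ is the sum of $\lambda_0(y+t)$ and some initial states further to the left. Hence each row is uniformly random on its points of positive index.

Fix $\varepsilon\in(0,1/4)$ and let $n(t)=\lceil t^{1/4}\rceil$. Call $(x,t)$ *bad* if $|x|\le t$, $x+t>2n(t)$, and the event in Lemma 2.2 occurs with $n=n(t)$. By Borel–Cantelli, there are almost surely only finitely many bad points.

The $k$th refresh point has index between $k$ and $2k$. Since all 1s have positive index, the next value of $G$ is at most $2k+3$. The $k$th refresh point is therefore reached by time $(k+1)^2$. Thus there are arbitrarily large times $t_0$ with $r_{t_0}+t_0\ge\sqrt{t_0}-1$.

Take such a $t_0$ that is large and later than all bad points, and set $t_{k+1}=t_k+n(t_k)$. By induction,
$$r_{t_k}+t_k\ge\sqrt{t_0}-1+t_k-t_0>2n(t_k)\qquad\text{and}\qquad |r_{t_{k+1}}-r_{t_k}-n(t_k)/4|\le\varepsilon n(t_k).$$
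So all limit points of $r_{t_k}/t_k$ are within $\varepsilon$ of $1/4$. The same holds along all times, because $r_{t+1}\le r_t+1$ and $t_{k+1}/t_k\to1$. ∎

## 4. Permeability of random seeds

Call a seed *permeable* if there is a power of two $S$ such that every $Z$-path started at a time divisible by $S$ moves at least $S/6$ to the right in its first $S$ steps.

**Proposition 4.1 (Random seeds are permeable).** *For large $L$, a uniformly random seed on $[0,L]$ is permeable with probability at least $1-\exp(-L^{1/9})$.*

Let $n$ be the largest power of 2 with $n^8\le L$, and let $S=n^4$. Call a time $t$ *sparse* if $t\bmod M<M/4$ for some power of two $M\in[8n,S]$. This asks for two consecutive binary digits 0 in a range of positions whose length tends to infinity with $L$. Hence, among the multiples of $n$ in any interval $[aS,(a+1)S)$, the proportion that are not sparse is $o(1)$, uniformly in $a$.

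**Lemma 4.2 (Windows in sparse rows).** *Let $L$ be large, let $t$ be sparse, and let $I=[x-2n,x+2n]$. At least one of the following holds.*

*(a) $\lambda_t$ is uniformly random on $I$.*

*(b) $\lambda_t$ vanishes on $I$ for every seed.*

*(c) One of $x+t$ and $x-t-L$ is within $2n$ of a multiple of $S$.*

*Proof.* By rescaling, the 1s of $\lambda^\bullet_t$ lie within distance less than $M/4$ of $M\mathbb Z$. They therefore form clusters of diameter less than $S$, separated by at least $4n$ zeros. Let $J=[x+2n-L,x-2n]$, which has more than $4S$ sites.

Suppose that $J$ contains a 1 of $\lambda^\bullet_t$. Then it contains the first or last 1 of some cluster, say at $p$. For each $y\in I$, the state $\lambda_t(y)$ involves the seed bit at $y-p\in[0,L]$. If $p$ is last in its cluster, this bit is not involved in $\lambda_t(y')$ for any $y'\in I$ with $y'>y$. If $p$ is first, the same holds for $y'<y$. In either case the linear system is triangular, and (a) holds.

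If $[x-2n-L,x+2n]$ contains no 1 of $\lambda_t^\bullet$, then (b) holds.

Otherwise $J$ lies in a maximal interval $[u,v]$ of zeros of $\lambda^\bullet_t$ with $|v+1-x|\le2n$ or $|u-1-x+L|\le2n$. Lemma 2.1 then gives (c). ∎

*Proof of Proposition 4.1.* We first count local patterns. Take a power of two $K\in[2L,4L)$. By rescaling, the word formed by $\lambda_t^\bullet$ on an interval of at most $2L$ sites is determined by $t\bmod K$, the position of the interval modulo $K$, and four states of $\lambda^\bullet_{\lfloor t/K\rfloor}$. There are thus $O(L^2)$ such words of each length. Consequently, as $(x,t)$ ranges over all of space–time, the restriction of $\lambda_t$ to $[x-2n,x+2n]$ is one of only $O(L^2)$ functions of the seed.

If $n$ divides $t$, then the states of $n$ consecutive sites involve disjoint sets of seed bits. They all equal 1 with probability at most $2^{-n}$. A run of $3n$ ones at any time leaves a run of at least $n$ ones at the next multiple of $n$.

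By a union bound and Lemma 2.2, the following therefore hold with probability at least $1-O(L^2e^{-cn})$.

1. Every run of 1s is shorter than $R=3n$.
2. Whenever Lemma 4.2(a) applies to $(x,t)$ and $\lambda_t(x)=0$, the $Z$-path from $(x,t)$ moves at least $n/5$ to the right in $n$ steps.

Assume both. Follow a $Z$-path from time $aS$ to time $(a+1)S$, and divide its steps into $S/n$ blocks of length $n$. By (R1), each block has displacement at least $-4n$. During the whole period, the index and the lag each stay in an interval of length at most $2S+R$. So only boundedly many multiples of $S$ are relevant in Lemma 4.2(c).

Discard the first block, the blocks that start at times that are not sparse, and the blocks that start with index within $2n$ of $S\mathbb Z$. By (R2) there are $O(n)$ blocks of the last kind. In total, $o(S/n)$ blocks are discarded.

Next consider the remaining blocks that start with $x-t-L$ within $2n$ of $S\mathbb Z$. The lag is nondecreasing and grows by at most $5n$ in one block. Its total increase during these blocks is therefore $O(n)$, so their total displacement is their duration minus $O(n)$.

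Every other block starts at a zero to which Lemma 4.2(a) or (b) applies. Its displacement is at least $n/5$ in the first case, and exactly $n$ in the second. The total displacement is at least $S/5-o(S)$, which exceeds $S/6$ for large $L$. ∎

For a power of two $K$, let $D(K)$ be the largest increase in lag during the first $K$ steps of a $Z$-path that starts at a time divisible by $K$.

**Proposition 4.3 (Sublinear lag).** *For a permeable seed, $D(K)/K\to0$ as $K\to\infty$.*

*Proof.* We have $D(2K)\le2D(K)$ and $D(S)\le5S/6$. So $D(K)/K$ decreases to a limit $\delta\le5/6$. Suppose that $\delta>0$, and fix a negative power of two $\varepsilon\le\min\{1/16,\delta/4\}$. Take $K$ large, and follow a $Z$-path for $2K$ steps from a time $t$ divisible by $2K$. At times $t$ and $t+K$, the row vanishes off $K\mathbb Z+[0,L]$.

Suppose that at one of these two times the path is at distance at least $\varepsilon K$ from $K\mathbb Z$. It then moves right at speed 1 for the next $\varepsilon K/4$ steps. Its lag increases in total by at most
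$$(2K-\varepsilon K/4)\,\frac{D(\varepsilon K/4)}{\varepsilon K/4}.$$

Otherwise $r_{t+K}-r_t$ is within $2\varepsilon K$ of a multiple of $K$. It also lies in $[K/6,K]$, so it is at least $(1-2\varepsilon)K$. The lag then increases in total by at most $2\varepsilon K+D(K)$.

Dividing by $2K$ and letting $K\to\infty$ gives $\delta\le\max\{(1-\varepsilon/8)\delta,\ \varepsilon+\delta/2\}<\delta$, a contradiction. ∎

## 5. The exponent

### 5.1. Matrix products

**Lemma 5.1 (Products).**

*(i) The limit $\Theta$ exists, and $\sqrt5-1\le\Theta\le3/2$.*

*(ii) If $\sigma$ has length $n$ and $i\in\{1,3\}$, then $(N_\sigma)_{i1}+(N_\sigma)_{i3}\ge\|N_\sigma\|/(4(n+1))$.*

*Proof.* Let $U,V,W$ be the row sums of $N_\sigma$, and let $F=U+V+W$. Prefixing a 0 to $\sigma$ changes the row sums to $(2U,\,W,\,U+V)$. Prefixing a 1 changes them to $(V+W,\,V,\,U+V)$. Starting from $(1,1,1)$, both operations preserve the inequalities
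$$|U-W|\le V\le\min\{U,W\}.$$
It follows that $U,W\ge F/4$ and that $2V\ge F-2U\ge0$.

(i) The sum of entries is submultiplicative, so $z_{n+m}\ge z_nz_m$ and the limit exists. With $a=2U/F\in[0,1]$,
$$\frac F{\|N_0N_\sigma\|}+\frac F{\|N_1N_\sigma\|}=\frac F{F+2U}+\frac F{F+2V}\le\frac1{1+a}+\frac1{2-a}\le\frac32 .$$
Hence $\Theta\le3/2$. By Cauchy–Schwarz, $z_n\|(N_0+N_1)^n\|\ge4^n$. The matrix $N_0+N_1$ has characteristic polynomial $(x-1)(x^2-2x-4)$, so $\Theta\ge4/(1+\sqrt5)=\sqrt5-1$.

(ii) Let $(p,q,m)$ be row $i$ of $N_\sigma$. Appending a 0 to $\sigma$ changes it to $(2p+m,\,m,\,q)$, whose sum is at most twice the sum of its outer entries. Appending a 1 changes it to $(m,\,p+q+m,\,p)$, which preserves $p+m$ and adds $p+m$ to the sum. By induction, $p+q+m\le(n+1)(p+m)$. Finally, $p+q+m$ is $U$ or $W$, and so is at least $F/4$. ∎

### 5.2. Chains and tiles

Fix a nonzero seed, and translate it so that it lies in $[-L,0]$ and has a 1 at the origin. This does not change $D(K)$. Index the configuration by time and lag, writing $A(t,j)=\lambda_t(t-j)$. Over $\mathbb F_2$ we have
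$$\sum_{j\ge0}A(t,j)X^j=g(X)Q(X)^t,\qquad Q=1+X+X^2,$$
where $g(0)=1$ and $\deg g\le L$. The lag $d_t$ of a $Z$-path satisfies
$$d_{t+1}=\min\{j\ge d_t:A(t+1,j)=0\}.$$

In a binary array, a *chain across* an interval of columns is a choice of one entry 1 in each of these columns, with nondecreasing row numbers. The $Z$-path passes each column at the earliest possible row. Therefore:

> **(C)** A $Z$-path started at time $t_0$ with lag $j_0\ge0$ has $d_t>j\ge j_0$ if and only if rows $t_0+1,\dots,t$ of $A$ contain a chain across $[j_0,j]$.

Let $K>L$ be a power of 2, and let $\tau=(\tau_0,\tau_1,\tau_2)\in\mathbb F_2^3$. The *$K$-tile of type $\tau$* is the $K\times K$ array whose entry $(s,j)$, for $0\le s,j<K$, is the coefficient of $X^j$ in
$$gQ^s\,(\tau_0+\tau_1X^{-K}+\tau_2X^{-2K}).$$
We have $Q^K=Q(X^K)$ and $\deg(gQ^s)<3K$. So the part of $A$ in rows $[aK,(a+1)K)$ and columns $[iK,(i+1)K)$ is a $K$-tile. Its type consists of the coefficients of $X^i,X^{i-1},X^{i-2}$ in $Q^a$. All seven nonzero types occur for $a\in\{1,2\}$.

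The same calculation shows that a $2K$-tile of type $\tau$ consists of four $K$-tiles, with types
$$\begin{array}{c|c}(\tau_0,\,0,\,\tau_1)&(0,\,\tau_0,\,0)\\ \hline(\tau_0+\tau_1,\,\tau_1,\,\tau_1+\tau_2)&(\tau_0,\,\tau_0+\tau_1,\,\tau_1)\end{array}\tag{5.1}$$

Call $(\tau_0,\tau_1)$ the *class* of a tile. By (5.1), the class of a tile determines the classes of its parts, and class $00$ produces only class $00$. List the nonzero classes in the order $10,01,11$. Then $N_0$ counts the classes in the left half of a tile, and $N_1$ counts those in the right half.

More generally, divide a $2^nK$-tile into $2^n$ vertical *strips* of width $K$. Label them from left to right by the words $\sigma\in\{0,1\}^n$, in lexicographic order. Then $N_\sigma$ counts the $K$-tiles of each nonzero class in strip $\sigma$.

Call a tile *good* if $\tau_0=1$, that is, if its class is $10$ or $11$.

**Lemma 5.2 (Good tiles).** *In a good $K$-tile, every column $j<K-L$ contains a 1.*

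*Proof.* The polynomial $(X+X^2)^j=(Q+1)^j$ is a linear combination of $Q^0,\dots,Q^j$. So it suffices to show that $X^j$ has coefficient 1 in
$$g\,(X+X^2)^j(1+\tau_1X^{-K}+\tau_2X^{-2K}).$$
The first term contributes $g(0)=1$. The other two contribute nothing, because $\deg\bigl(g(X+X^2)^j\bigr)\le L+2j<j+K$. ∎

### 5.3. Crossing times

A *stack* is a sequence of $K$-tiles of arbitrary types, each placed below the previous one. Define two quantities.

- $h(K)$ is the least number of tiles in a stack that contains a chain across all $K$ columns.
- $H(K)$ is the least number such that *every* stack of that many good tiles contains a chain across the first $K-L$ columns.

By Lemma 5.2, $H(K)\le K$.

**Proposition 5.3 (Upper bound).** *For every nonzero seed, $H(2^k)\le\Theta^{k+o(k)}$.*

*Proof.* Let $M=2^n$, and consider a stack of good $MK$-tiles. By Lemma 5.1(ii), each of them contains at least
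$$c_\sigma=\frac{\|N_\sigma\|}{4(n+1)}$$
good $K$-tiles in strip $\sigma$.

We build a chain from left to right. To cross the first $K-L$ columns of strip $\sigma$, use the next $\lceil H(K)/c_\sigma\rceil$ large tiles. Together they contain at least $H(K)$ good $K$-tiles in this strip, and any other tiles between these do no harm. For each of the last $L$ columns of a strip other than the final one, use one further large tile. This suffices by Lemma 5.2, applied at size $MK$. Hence
$$H(MK)\le4(n+1)z_n\,H(K)+M(L+1).$$
Given $\varepsilon>0$, fix $n$ with $4(n+1)z_n\le(\Theta+\varepsilon)^n$. Since $\Theta>1$, iteration gives $H(2^k)=O((\Theta+\varepsilon)^k)$. ∎

**Proposition 5.4 (Lower bound).** *For every nonzero permeable seed, $h(2^k)\ge\Theta^{k-o(k)}$.*

*Proof.* Every nonzero $K$-tile occurs in $A$ within rows $[aK,(a+1)K)$ for some $a\ge1$. These rows are contained in $((a-1)K,(a+1)K]$. By (C), a chain within one tile therefore crosses at most $2D(K)$ columns. Thus $h(K)\ge K/(2D(K))$, which tends to infinity by Proposition 4.3.

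Let $M=2^n$, and consider a strip whose label has the form $\sigma1$, with $|\sigma|=n-1$. By (5.1), a $K$-tile of nonzero type in this strip lies in a $2K$-tile of nonzero class. So each $MK$-tile contains at most $2\|N_\sigma\|$ nonzero $K$-tiles in this strip.

Take a chain across a stack of $MK$-tiles. In strip $\sigma1$ it visits at least $h(K)$ nonzero $K$-tiles, since the tiles that it does not visit can be removed. It therefore meets at least $h(K)/(2\|N_\sigma\|)$ large tiles while in that strip. Portions of the chain in different strips share at most one large tile. Summing over $\sigma$ gives
$$h(MK)\ge\tfrac12z_{n-1}\,h(K)-\tfrac12M .$$
Given a small $\varepsilon>0$, fix $n$ with $\frac12z_{n-1}\ge(\Theta-\varepsilon)^n\ge2$. Then
$$h(MK)-M\ge(\Theta-\varepsilon)^n\,(h(K)-M).$$
Since $h(K)>M$ for all large $K$, iteration completes the proof. ∎

*Proof of Theorem 1.1.* In the present coordinates the $Z$-path starts with lag $d_0\ge1$, and $d_t$ differs from the original $t-r_t$ by a constant. Note that $K\Theta^k=K^{1/\gamma}$ when $K=2^k$.

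(i) All tiles of $A$ in columns $[0,K)$ have type $(1,0,0)$, and so are good. By (C), we have $d_t\ge K-L$ as soon as $t\ge K(H(K)+1)$. By Proposition 5.3, this threshold is at most $K^{1/\gamma+o(1)}$. Hence $d_t\ge t^{\gamma-o(1)}$.

(ii) By Proposition 4.1, the seed is nonzero and permeable with the stated probability. For large $t$, choose a power of two $K$ with $2K\le d_t<4K$. By (C), rows $1,\dots,t$ contain a chain across $[K,2K)$. Thus $t/K+1\ge h(K)$. Proposition 5.4 gives $t\ge K^{1/\gamma-o(1)}$, and so $d_t\le t^{\gamma+o(1)}$. ∎

## 6. Web cellular automata without a finite description

The following lemma is a known property of synchronized sequences (see [3]). We include the short proof.

**Lemma 6.1 (Automatic fronts).** *Suppose that $\xi$ is automatic and contains a 2 at every time. Let $d(t)=\min\{j:\xi_t(t+C-j)=2\}$. If $d(t)=o(t)$, then $d$ is bounded.*

*Proof.* Sets that are recognizable in base $b$ are closed under first-order definitions using addition and order [2]. So the graph of $d$ is recognized by a finite automaton, say with $q$ states. It reads the digits of $t$ and $d(t)$ in parallel, most significant first, with padding by zeros.

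If $t$ has more than $q$ digits more than $d(t)$, we can delete a loop of the automaton among the leading positions, where the digits of $d(t)$ are 0. Repeating this, we see that each positive value $v$ of $d$ is attained at some time $t<b^{q+1}v$. If $d$ were unbounded, this would contradict $d(t)=o(t)$. ∎

*Proof of Theorem 1.2.* Let $\lambda$ start from a seed on $[0,L]$ that satisfies the conclusion of Theorem 1.1(ii). For large $L$, at least $2^L$ of the $2^{L+1}$ seeds do so.

In *Web-Or* with a 2 at $-1$, the 2s at time $t$ are exactly the zeros of $\lambda_t$ in $[-t-1,r_t]$. The lag of the rightmost 2 is unbounded and $o(t)$. By Lemma 6.1, the evolution is not automatic.

For *Diagonal-Or*, dilate the seed by placing $\lambda_0(x)$ at site $2x$ and zeros at odd sites. Add a 2 at site $-3$. The resulting seed lies in $[-3,2L]$, and its 1s form a configuration $\hat\lambda$ with
$$\hat\lambda_{2t}(2x+1)=0,\qquad \hat\lambda_{2t}(2x)=\hat\lambda_{2t+1}(2x)=\lambda_t(x).$$
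At time 1 there are 2s at $-4$ and $-2$. A 2 at $(2x,2t+1)$ passes freely through the adjacent odd sites at time $2t+2$. It reaches $(2x',2t+3)$ exactly when $|x-x'|\le1$ and $\lambda_{t+1}(x')=0$. Thus the 2s at odd times follow the empty paths of $\lambda$, and the rightmost 2 at time $2t+1$ is at $2r_t$. Lemma 6.1 applies again.

Finally, suppose that either evolution is a replicator with ether $\eta$. For $m>k+1$, the configuration $\lambda^\bullet$ has a void with top row $(2^m,2^m+2^k)\times\{2^m+2^k\}$. For fixed $k$ this void has bounded lag, so it contains no 2s once $m$ is large. As $k$ is arbitrary, $\eta\equiv0$.

On the other hand, for large $m$ the void with top row $(-2^m,0)\times\{2^m\}$ lies behind the front. It contains 2s arbitrarily far from its boundary, which is a contradiction. ∎

## 7. Ethers of *Piggyback*

In *Piggyback*, the 1s form a configuration $\lambda$ of *1 Or 3*. Consider a point where $\lambda=0$. Let $\ell,r$ be the values of $\lambda$ at its two horizontal neighbors. Let $b,c,d\in\{0,1\}$ indicate which of the three points above it, from left to right, have nonzero state. The point gets state 2 if and only if
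$$\ell+c+r=2,\qquad\text{or}\qquad \ell+c+r\le1\ \text{ and }\ \ell+b+c+d+r\in\{1,3\}.$$

Write $y$ for the indicator of state 2. Call a zero of $\lambda$ *interior* if $\ell=r=0$, and a *hole* if $\ell=r=1$. The key observation is that the rule is affine on these two kinds of points. All sums in this section are modulo 2.

**Lemma 7.1 (Affine rule).** *At times $t\ge1$ the following hold.*

*(i) At an interior zero, $y$ is the sum of $y$ over the three points above. Each zero among these three is interior or a hole.*

*(ii) At a hole, $y=0$ if the point directly above is a 1. Otherwise the point above is interior or a hole, and $y$ takes opposite values at the two points.*

*Proof.* Above any zero there is an even number of 1s. The formulas for $y$ now follow from the rule. The five points above an interior zero read $00000$ or a segment of $(110)^\infty$. If a hole has a zero directly above it, then the three points above it read $000$ or $101$. This proves the remaining claims. ∎

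Let $K\ge8$ be a power of 2. Suppose that $(0,K)$ is a maximal interval of zeros of $\lambda_t$, where $t\ge1$. It shrinks to a hole at $(K/2,\,t+K/2-1)$, which we call its *apex*. Repeated use of Lemma 7.1 gives
$$y(\text{apex})=1+\sum_{0<x<K}\lambda^\bullet_{K/2-1}(x-K/2)\,y(x,t-1).\tag{7.1}$$

**Lemma 7.2 (Between two 1s).** *Suppose that the only 1s of $\lambda_t$ in $(-K/2,3K/2)$ are at $0$ and $K$. Then at time $t+K/2-1$, the values of $y$ at the holes in $(0,K)\setminus\{K/2\}$ depend only on $K$. They are symmetric about $K/2$.*

*Proof.* For $s<K/2$, the row $\lambda_{t+s}$ agrees with $\lambda^\bullet_s$ on $[0,K/2]$. The wedge $\{(x,t+s):0<x<s\}$ is bounded on both sides by 1s. By Lemma 7.1, the value of $y$ at an interior zero or hole of this wedge is computed from earlier such points of the wedge. It is therefore determined by $\lambda^\bullet$. The wedge to the left of $K$ is the mirror image. ∎

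We need some facts from [7, Sections 7 and 9]. For each power of two $N$, a binary seed has a *level-$N$ link*. This is a configuration of period $3N$, defined up to translation, which is seen $N$ rows above every large void. For $N'>N$, the level-$N$ link is obtained from the level-$N'$ link by $N'-N$ steps of *1 Or 3*. Certain links are called *blockers*; we use only the following properties.

- **(L1)** For a uniformly random seed on $[0,L]$ with $L\ge3N$, each configuration of period $3N$ that vanishes after $N$ steps is the level-$N$ link with probability at least $4^{-N}$ [7, proof of Theorem 9.5].
- **(L2)** For such a seed, the level-$N$ link is a blocker with probability at least $1-e^{-cN}$, for an absolute constant $c>0$ [7, Proposition 7.5].
- **(L3)** Suppose that a link of some seed is a blocker, and that *Piggyback* started from this link runs into the ether $\eta$. Then $\eta$ has the property stated in Theorem 1.4 [7, Lemmas 9.1 and 9.4].

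*Proof of Theorem 1.4.* We first observe that any configuration $R$ that *1 Or 3* sends to zero in finitely many steps occurs in the evolution of some blocker link. Indeed, *1 Or 3* is surjective, so $R$ has an ancestor that vanishes after $N$ steps, for some power of two $N$. This ancestor has period $3N$, because $Q^N$ divides $X^{3N}+1$. Now choose $N'>N$ with $e^{-cN'}<4^{-N}$, and combine (L1) at level $N$ with (L2) at level $N'$.

Next, let $R$ be a configuration in which $(0,K)$ is a maximal interval of zeros. One step of *1 Or 3* maps $(111100)^\infty$ to $(011011)^\infty$, and a second step maps this to zero. In the first step, every hole has a 1 above it. Since a preimage on an interval always extends to $\mathbb Z$, we can choose two rows preceding $R$ that have this form above $(0,K)$. We say that we *cap* the interval. By Lemma 7.1(ii) and (7.1), the apex of a capped interval has $y=1$.

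Let $R_1$ have its 1s on $\{0,K\}+(3K/2)\mathbb Z$, and let $R_2$ have its 1s on $\{0,K\}+3K\mathbb Z$. By rescaling, $K/2$ steps take $R_2$ to $R_1$, and $K/2$ more take $R_1$ to zero. Choose two blocker links as follows.

- The first passes through $R_1$, with $(0,K)$ capped.
- The second passes through $R_2$, with $(0,K)$ capped, and later through $R_1$.

Run *Piggyback* from each link. In both, the last row containing 1s comes $K/2-1$ steps after $R_1$, and is the same translate of $(110)^\infty$. Let $y_1$ and $y_2$ be the two indicators of 2s in this row. By Lemma 7.2, they agree at all holes in $(0,K)$ other than $K/2$.

For the first link, $y_1(K/2)=1$. For the second, consider the row just before $R_1$. Its hole at $K/2$ is the apex of a capped interval, so has $y=1$. The other values of $y$ on $(0,K)$ are symmetric about $K/2$, by Lemma 7.2, and they cancel in pairs in (7.1). Hence $y_2(K/2)=1+1=0$.

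After this row all points are interior zeros, so $y$ evolves by *1 Or 3*. If link $i$ has level $N'$, then $N'$ steps later the row is
$$e_i(x)=y_i(x-N')+y_i(x)+y_i(x+N').$$
This row has spatial period $N'$, and so recurs every $N'$ steps. It is therefore a row of the ether. The holes form one residue class modulo 3, so $e_i(x)=y_i(x)$ whenever $x$ is a hole.

The least periods of $e_1$ and $e_2$ are powers of 2. If both were at most $K/8$, there would be a common period $p\le K/8$. Then
$$y_1(K/2)=y_1(K/2+3p)=y_2(K/2+3p)=y_2(K/2),$$
which is false. So one of the two ethers has a row with least period greater than $K/8$. As $K$ is arbitrary, (L3) completes the proof. ∎

## 8. Empty paths in *Rule 30*

*Proof of Theorem 1.5.* A *gap* is a maximal interval of zeros in a row of $\rho$. Consider a gap $[a,b]$ of length $n$ at time $t$, and let $g$ be the length of the run of 1s that ends at $a-1$. At time $t+1$, the rule gives the following.

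- Sites $a-g$ and $b+1$ have state 1.
- The intervals $[a-g+1,a-1]$ and $[a+1,b-1]$ have state 0.
- Sites $a$ and $b$ have state 1 if $n\ge2$, while site $a=b$ has state 0 if $n=1$.

Define the *successor* of the gap to be
$$[a+1,b-1]\ \text{ if }n\ge3,\qquad[a-g+1,a-1]\ \text{ if }n=2,\qquad[a-g+1,a]\ \text{ if }n=1 .$$
It is empty precisely when $n=2$ and $g=1$.

Call a point *terminal* if it is one of the two rightmost points of a gap. From the list above, an empty path at a terminal point must step to a terminal point of the successor. Moreover, any empty step out of $[a,b]$ lands in $[a+1,b-1]$ or at a terminal point.

Follow the successors of the gap containing a given site at time 0. Its initial length has an exponential tail. Lengths decrease by 2 until they reach 1 or 2, at which point a value of $g$ is read. We claim that the values read are independent, with $\mathbf P(g=k)=2^{-k}$.

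To see this, let $\delta=a-1-t$, and note that $\delta$ is unchanged while the gap shrinks. Reading $g$ examines the points of row $t$ with $x-t=\delta-1,\dots,\delta-g$, and the new value of $\delta$ is $\delta-g$. Now $\rho_t(x)$ is the sum of $\rho_0(x-t)$ and a function of initial states further to the right. Hence the history so far is determined by $\rho_0$ on $[\delta,\infty)$. Given these initial states, row $t$ is uniformly random to the left of $a-1$. The claim follows.

With conditional probability at least $1/16$, any two successive readings end the sequence: the first produces a gap of even length, and the second gives $g=1$. The number of readings therefore has an exponential tail. At most $g$ steps pass between a reading $g$ and the next one, so the lifetime of the sequence also has an exponential tail.

The uniform measure is invariant under *Rule 30*. Thus, for any fixed space–time point, the probability that it is terminal and starts an empty path of length $s$ is at most $Ce^{-cs}$.

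Finally, outside an event of exponentially small probability, the gap containing $(0,0)$ has length less than $t/2$. Every empty path from $(0,0)$ to time $t$ then reaches a terminal point by time $t/2$. A union bound over the $O(t^2)$ possible such points completes the proof. ∎

## Open problems

(i) Is the lag in Theorem 1.1(ii) within constant factors of $t^\gamma$? Is $\gamma$ irrational?

(ii) Does every nonzero seed give either the exponent $\gamma$ or a linear lag?

(iii) Does the same exponent govern other supercritical types of path in *1 Or 3*?

(iv) Lemma 7.1 reduces the ethers of *Piggyback* to an affine recursion. Can this be used to decide whether a given ether occurs?
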